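# Genuine and global Weiss calculus, with and without Reality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct orthogonal, unitary, Real and symplectic Weiss calculus with fixed-point weak equivalences, for every compact Lie group and also globally. We classify the homogeneous functors by genuine, respectively global, equivariant spectra, with no connectivity hypothesis and no restriction on the representations. For example, $n$-homogeneous functors with Reality correspond to $U(n)$-free genuine $U(n)\rtimes C_2$-spectra, and $n$-homogeneous orthogonal spaces correspond to $O(n)$-global spectra.

## 1. Introduction

### 1.1 Previous results

Weiss [W] classified $n$-homogeneous functors of euclidean spaces by spectra with an $O(n)$-action. Barnes and Oman [BO] made this an equivalence of homotopy theories. The best equivariant results known to me are the following.

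* Taggart [T1] classified $n$-homogeneous functors with Reality by spectra with an action of $U(n)\rtimes C_2$, following earlier work of Tynan [Ty]. His weak equivalences are the underlying ones, so $C_2$-fixed points are not seen. The cofree model of [T2] has the same weak equivalences.
* Yavuz [Y] constructed a genuine orthogonal calculus for the group $C_2$ and classified its $(p,q)$-homogeneous functors.
* Bhattacharya and Hu [BH] constructed a calculus for finite groups, and indicated unitary and Real variants. They identify the layer indexed by $\alpha$ when $\alpha$ is a sum of one-dimensional representations and the derivative is bounded below. Their spectra are indexed on the universe generated by the one-dimensional representations.

Bhattacharya and Hu ask whether layers indexed by arbitrary representations can be classified by genuine spectra. They also ask for extensions to compact Lie groups and to global homotopy theory. We construct a calculus with all three features. We do not study convergence.

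### 1.2 Setting

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let a compact Lie group $\Gamma$ act on $\mathbb K$ by $\mathbb R$-algebra automorphisms. The topological category $\mathcal J_\Gamma$ has the finite-dimensional $\mathbb K$-inner product spaces as objects. Its morphisms are pairs $(\gamma,f)$, with $\gamma\in\Gamma$ and $f$ a $\gamma$-semilinear isometric embedding. The automorphism group of $\mathbb K^n$ is
$$\Gamma_n=\Pi_n\rtimes\Gamma,\qquad \Pi_n=O(n),\ U(n)\ \text{or}\ Sp(n).$$
We study continuous functors from $\mathcal J_\Gamma$ to spaces. When $C_2$ acts on $\mathbb C$ by conjugation, the based ones are Taggart's functors with Reality.

A *group over $\Gamma$* is a compact Lie group $K$ with a continuous homomorphism to $\Gamma$. A *representation* of $K$ is a $\mathbb K$-inner product space with a semilinear isometric $K$-action. In an orthonormal basis it is a lift $K\to\Gamma_m$. Ordinary real representations will be called *orthogonal*. A representation of either kind is called *faithful* if $\ker(K\to\Gamma)$ acts faithfully. For subgroups of $\Gamma$ this is no condition.

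Fix a class $\mathcal F$ of groups over $\Gamma$, closed under isomorphism, conjugation in $\Gamma$ and passage to closed subgroups. A map of functors is a *level equivalence* if it induces a weak equivalence on $F(V)^K$ for all $K\in\mathcal F$ and all faithful $V$. Let $\mathcal P$ be the resulting ∞-category and $\mathcal P_*$ its pointed version.

Write $L(V,W)$ for the space of linear isometric embeddings, and put $[\alpha,W]=\operatorname{Hom}_{\mathbb K}(\alpha,W)$. Consider the vector bundle over $L(V,W)$ with fibre $[\alpha,f(V)^\perp]$ at $f$. Let $S_\alpha(V,W)$ be its sphere bundle and $J_\alpha(V,W)$ its Thom space. For representations $\alpha,V$ of $K$ put
$$\tau_\alpha F(V)=\operatorname{Nat}(S_\alpha(V,-),F).$$
Here Nat is the $K$-space of transformations natural for linear isometric embeddings. This is Weiss's $\operatorname{holim}_{0\ne U\subseteq\alpha}F(V\oplus U)$.

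**Definition.** An *ideal* $I$ assigns to each $K\in\mathcal F$ a class $I(K)$ of nonzero representations, subject to three conditions.

* **(I1)** A representation containing a copy of a member of $I(K)$ lies in $I(K)$.
* **(I2)** Suppose $\alpha:K\to\Gamma_m$ lies in $I$, $\psi:H\to K$ is a continuous homomorphism and $g\in\Gamma_m$. Then $g(\alpha\psi)g^{-1}$ lies in $I$, provided the resulting group $H$ over $\Gamma$ is in $\mathcal F$.
* **(I3)** If $H<K$ is a proper closed subgroup and $\beta\in I(H)$, then some $\alpha\in I(K)$ with $\dim\alpha>\dim\beta$ is generated, as a $K$-representation, by the image of an $H$-linear map $\beta\to\alpha$.

The main examples (Lemma 2.2) are the ideal $I_n$ of all representations of dimension at least $n\ge1$, and the ideal $(\alpha_0)$ of those containing the restriction of a given nonzero $\Gamma$-representation $\alpha_0$.

Call $F$ *$I$-local* if $F(V)^K\to\tau_\alpha F(V)^K$ is a weak equivalence for all $K\in\mathcal F$, faithful $V$ and $\alpha\in I(K)$. Let $P_I$ be the localization of $\mathcal P$ onto these functors. The *$n$-polynomial* functors are the $I_{n+1}$-local ones, and $T_n=P_{I_{n+1}}$.

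### 1.3 Results

Let $\mathcal V_K$ be the topological category of faithful $K$-representations and *equivariant* linear isometric embeddings. Let $\mathcal P_K$ be the ∞-category of functors from $\mathcal V_K$ to spaces. Each $F\in\mathcal P$ gives an object $F^K\in\mathcal P_K$, namely $V\mapsto F(V)^K$. Write
$$z_{V,\alpha}:S_\alpha(V,-)^K\longrightarrow h_V:=L(V,-)^K$$
for the projection.

**Theorem A.** *A map $f$ in $\mathcal P$ is inverted by $P_I$ if and only if, for every $K\in\mathcal F$, the map $f^K$ is inverted by the localization of $\mathcal P_K$ at the maps $z_{V,\alpha}$ with $V$ faithful and $\alpha\in I(K)$. The functor $P_I$ preserves finite limits and filtered colimits.*

Now suppose $I\subseteq I_n$. Put $I^+=I\cap I_{n+1}$, which is again an ideal. Let $\mathcal A$ be the class of $n$-dimensional members of $I$, regarded as homomorphisms $\alpha:K\to\Gamma_n$. Define:

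* $\mathcal H_I\subseteq\mathcal P_*$, the full subcategory of $I^+$-local functors $F$ with $P_IF\simeq *$;
* $\mathrm{Sp}_{\mathcal A}$, the ∞-category obtained from orthogonal spectra with $\Gamma_n$-action by inverting the maps that induce isomorphisms on $\pi_*^K(\alpha^*-)$ for all $\alpha\in\mathcal A$.

**Theorem B.** *There is an equivalence of ∞-categories $\Psi:\mathrm{Sp}_{\mathcal A}\to\mathcal H_I$. For cofibrant $\Theta$, $K\in\mathcal F$ and faithful $V$, there is an equivalence of $K$-spaces*
$$\Psi\Theta(V)\simeq\Omega^\infty\big(S^{[\mathbb K^n,V]}\wedge_{\Pi_n}\Theta\big),$$
*where $\Omega^\infty$ is formed in a complete $K$-universe. For $\alpha:K\to\Gamma_n$ in $\mathcal A$, the derivatives of $\Psi\Theta$ are given by*
$$\operatorname{Nat}_*(J_\alpha(V,-),\Psi\Theta)^K\simeq\big(\Omega^\infty(S^{[\alpha,V]}\wedge\alpha^*\Theta)\big)^K.$$

For $I=I_n$, the objects of $\mathcal H_I$ are the *$n$-homogeneous* functors. By Theorem A they include the fibre of $T_nF\to T_{n-1}F$ for every based $F$. Theorem B then specializes as follows.

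| $\mathbb K,\ \Gamma$ | $\mathcal F$ | $n$-homogeneous functors are equivalent to |
|---|---|---|
| $\mathbb C$, conjugation | $\{e\}$ | spectra with $U(n)\rtimes C_2$-action |
| $\mathbb C$, conjugation | $\{e,C_2\}$ | $U(n)$-free genuine $U(n)\rtimes C_2$-spectra |
| arbitrary | closed subgroups of $\Gamma$ | $\Pi_n$-free genuine $\Gamma_n$-spectra |
| arbitrary | all groups over $\Gamma$ | $\Gamma_n$-global spectra, as in [S2, Appendix A] |

The first row is Taggart's theorem. To my knowledge the other three are new.

Taking $I=(\alpha_0)$, with $\mathcal F$ the closed subgroups of $\Gamma$, classifies $\alpha_0$-homogeneous functors for every nonzero representation of every compact Lie group. They correspond to genuine $\Gamma$-spectra with a compatible naive action of the isometry group of $\alpha_0$. For $\mathbb K=\mathbb R$ and $\Gamma=C_2$ this recovers Yavuz's classification; see Remark 4.1.

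The use of diagonals and pushout products in §3 follows Anel, Biedermann, Finster and Joyal [ABFJ1, ABFJ2], who treat the nonequivariant Weiss tower topos-theoretically in [ABFJ3]. Lemma 6.1 is a several-variable form of [W, Example 5.7]. Our proofs use no connectivity estimates.

## 2. Preliminaries

Spaces are compactly generated and weak Hausdorff.

The functor $F\mapsto F(V)^K$ is corepresented by $\mathcal J_\Gamma(V,-)/K$. It preserves coproducts, pushouts along closed embeddings and sequential colimits of closed embeddings. The orbit model structure [DK] therefore exists. Its weak equivalences are the level equivalences, all its objects are fibrant, and its cells are $D^j\times\mathcal J_\Gamma(V,-)/K$. Moreover $\mathcal P$ is the ∞-category of presheaves on these orbits. In particular, each functor $(-)^K:\mathcal P\to\mathcal P_K$ preserves limits and colimits.

For $K\in\mathcal F$, a *$K$-functor* is a continuous functor on $\mathcal J_K$. Call it *finite* if it is built from finitely many cells $D^j\times\mathcal J_K(V',-)/H$, with $H\le K$ and $V'$ a faithful $H$-representation. Restriction to $K$-functors has a left adjoint $\operatorname{ind}=\Gamma\times_K-$, which takes cells to cells. So for finite $C$,
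$$\operatorname{Map}_{\mathcal P}(\operatorname{ind}C,F)\simeq\operatorname{Nat}(C,F)^K.$$
The same applies to based functors.

**Lemma 2.1.** *For faithful $V$, the $K$-functor $S_\alpha(V,-)$ is finite. Hence so is the based $K$-functor $J_\alpha(V,-)$, the mapping cone of $S_\alpha(V,-)_+\to L(V,-)_+$.*

*Proof.* Filter the pairs $(f,x)\in S_\alpha(V,W)$ by the rank of $x$. Let $B_r$ be the space of pairs $(U,t)$, where $U\subseteq\alpha$ has dimension $r$ and $t$ is a positive semidefinite operator on $U$ of trace one. It is a $K$-disc bundle over a Grassmannian, and its boundary is the locus where $t$ is singular. So $(B_r,\partial B_r)$ is a finite $K$-CW pair [Il].

Consider the bundle over $B_r$ with fibre $L(V\oplus U,W)$. Map it to the $r$-th filtration stage by $(U,t,f,g)\mapsto(f,g\sqrt t\operatorname{pr}_U)$. By polar decomposition, the part over the interior maps bijectively to the rank $r$ locus. The rest maps to the previous stage. All these spaces are compact Hausdorff, so this exhibits the $r$-th stage as a pushout, naturally in $W$. Each cell $D^j\times K/H$ of $B_r$ contributes a cell $D^j\times\mathcal J_K(V\oplus U,-)/H$. ∎

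Thus $P_I$ is the localization at the maps
$$\operatorname{ind}S_\alpha(V,-)\longrightarrow\mathcal J_\Gamma(V,-)/K,\qquad\alpha\in I(K).\tag{1}$$
These are maps between compact objects, and up to isomorphism they form a set. So $P_I$ exists and preserves filtered colimits.

**Lemma 2.2.** *The classes $I_n$ and $(\alpha_0)$ are ideals.*

*Proof.* Only (I3) needs an argument. The continuous sections of $K\times_H\beta\to K/H$ form a semilinear $K$-module of dimension at least $2\dim\beta$, possibly infinite. By the Peter–Weyl theorem it has a finite-dimensional subrepresentation $\alpha$ with $\dim\alpha>\dim\beta$. If $\beta$ contains $\alpha_0|_H$, then the module contains $\alpha_0|_K$, and we enlarge $\alpha$ to contain it. Evaluation at the identity coset is an $H$-map $\alpha\to\beta$ whose kernel contains no nonzero $K$-subrepresentation. Hence the image of its adjoint generates $\alpha$. ∎

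## 3. Calculus on fixed points

Fix $K\in\mathcal F$ and work in the ∞-topos $\mathcal P_K$. Put $\langle\alpha,W\rangle=[\alpha,W]^K$. If $\rho$ is irreducible, Schur's lemma shows that every nonzero element of $\langle\rho,W\rangle$ is a positive multiple of an isometric embedding.

A class of maps is *saturated* if it contains the equivalences and is closed under composition, cobase change and colimits of arrows. If such a class contains $f$ and $gf$, then it contains $g$. The saturated class generated by a set is the left class of a factorization system [L, 5.5.5.7].

Write $f*g$ for the fibrewise join of two maps with a common target, and $f\,\square\,g$ for the pushout product. We use three observations.

* **(O1)** Every map is a colimit of its base changes to representable functors.
* **(O2)** If a saturated class contains $f:A\to B$ and its base change along $g:B'\to B$, then it contains $f*g$. Indeed, $A\to A*_BB'$ is a cobase change of $A\times_BB'\to B'$, and its composite with $f*g$ is $f$.
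* **(O3)** We have $z_{V,\alpha\oplus\beta}=z_{V,\alpha}*z_{V,\beta}$. Every map from a representable to $h_V$ has the form $h_{V\oplus W}\to h_V$. The base change of $z_{V,\alpha}$ along it is $z_{V\oplus W,\alpha}*S\langle\alpha,W\rangle$, the join with a trivial sphere bundle.

For a class $\mathcal C$ of representations, let $\mathcal W(\mathcal C)$ be the saturated class generated by the $z_{V,\alpha}$ with $V$ faithful and $\alpha\in\mathcal C$.

**Lemma 3.1.** *The localization at these maps is left exact, and $\mathcal W=\mathcal W(\mathcal C)$ is the class of maps it inverts.*

*Proof.* *Base change.* The maps all of whose base changes lie in $\mathcal W$ form a saturated class, because colimits are universal. The product of a generator with a space lies in $\mathcal W$, being a colimit of generators. So by (O1)–(O3), all base changes of generators lie in $\mathcal W$. Hence $\mathcal W$ is stable under base change.

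*Diagonals of generators.* Let $z=z_{V,\alpha}:Z\to h_V$. Regard its diagonal $\Delta z:Z\to Z\times_{h_V}Z$ as a map over $Z$. It is the colimit of its pullbacks along the maps $h_{V\oplus W}\to Z$. Such a map is given by a point $x\in S\langle\alpha,W\rangle$, and the pullback is the section of $z_{V\oplus W,\alpha}*S\langle\alpha,W\rangle$ with constant value $x$.

Write $S\langle\alpha,W\rangle=S'*\{\pm x\}$. The bundle is then the fibrewise unreduced suspension of $z_{V\oplus W,\alpha}*S'$, and the section is one of its poles. So the section is a cobase change of $z_{V\oplus W,\alpha}*S'$, which lies in $\mathcal W$. Hence $\Delta z\in\mathcal W$.

*Two out of three.* The rest is the criterion of [ABFJ2]; we include a proof. Let $\mathcal R$ be the right class of the factorization system, and $\mathcal R(B)$ the ∞-category of $\mathcal R$-maps to $B$. Factorizations are stable under base change. By descent, $B\mapsto\mathcal R(B)$ therefore takes colimits to limits. So the class $\mathcal E$ of maps $u:A\to B$ for which $u^*:\mathcal R(B)\to\mathcal R(A)$ is an equivalence is saturated.

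The left adjoint $u_\sharp$ of $u^*$ sends $X\to A$ to the $\mathcal R$-part $X'\to B$ of the composite $X\to B$. Suppose $u,\Delta u\in\mathcal W$. The counit is an equivalence because $u^*Y\to Y$ lies in $\mathcal W$. The unit
$$X\to A\times_BX\to A\times_BX'$$
is a composite of base changes of $\Delta u$ and of $X\to X'$. It thus lies in $\mathcal W\cap\mathcal R$ and is an equivalence. So $\mathcal E$ contains the generators, and hence all of $\mathcal W$.

Now suppose $g,gf\in\mathcal W$, and factor $f=rw$ with $w\in\mathcal W$ and $r\in\mathcal R$. Then $gr\in\mathcal W$, so $g_\sharp(r)$ is terminal. Since $g_\sharp$ is an equivalence, $r$ is invertible and $f\in\mathcal W$.

Thus $\mathcal W$ is strongly saturated and stable under base change. Apply [L, 5.5.4.15 and 6.2.1.1]. ∎

Write $\mathcal W^K_I=\mathcal W(I(K))$. Call a pointed object $A$ *acyclic* if $A\to *$ lies in $\mathcal W^K_I$. By Lemma 3.1, acyclic objects are closed under pointed colimits and finite limits.

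**Lemma 3.2.** *Let $I\subseteq I_n$ be an ideal.*

(a) *The map $L(V,-)^K\to *$ lies in $\mathcal W^K_{I_1}$ for every representation $V$, faithful or not.*

(b) *If $f\in\mathcal W^K_I$ and $g\in\mathcal W^K_{I_1}$, then $f\,\square\,g\in\mathcal W^K_{I^+}$.*

(c) *If $A$ is acyclic, then $\Sigma\Omega A\to A$ and $A\to\Omega\Sigma A$ lie in $\mathcal W^K_{I^+}$.*

(d) *For $\beta\in I(K)$, the functor $S^{\langle\beta,-\rangle}$ is acyclic.*

(e) *Let $H<K$ be a proper closed subgroup and $r:\mathcal V_K\to\mathcal V_H$ the restriction. Then $r^*\mathcal W^H_I\subseteq\mathcal W^K_{I^+}$.*

*Proof.* (a) The colimit of $L(V,-)^K$ is the classifying space of the category of faithful representations under $V$. For a fixed faithful $V_0$, the natural maps $W\to W\oplus V_0\leftarrow V\oplus V_0$ contract this category. Taking $V=0$ shows that $\mathcal V_K$ is weakly contractible.

For irreducible $\rho$, the map $z_{V',\rho}$ is $h_{V'\oplus\rho}\to h_{V'}$. So every local object inverts all morphisms of $\mathcal V_K$, and is therefore constant. Hence $\mathcal W^K_{I_1}$ contains every map that induces an equivalence on colimits.

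(b) For fixed $f$, the maps $g$ satisfying the conclusion form a saturated class, and symmetrically. So we may take $f=z_{V,\alpha}$ and $g=z_{V',\beta}$. By (O3), each base change of $f\,\square\,g$ to a representable $h_W$ is the join of $z_{W,\alpha\oplus\beta}$ with a trivial sphere bundle. Since $\beta\neq0$, we have $\alpha\oplus\beta\in I^+(K)$.

(c) The first map is the fibrewise join of $*\to A$ with itself. This is a base change of a pushout product, so (b) applies.

For the second we use the generalized Blakers–Massey theorem [ABFJ1, Theorem 4.1.1]. It implies the following for a factorization system stable under base change: if $\Delta f\,\square\,\Delta g$ lies in the left class, then so does the cartesian gap map of the pushout square of $f$ and $g$. Take $f=g:A\to *$ and use (b).

(d) By (O1) and (O2), the map $S\langle\beta,-\rangle\to *$ lies in $\mathcal W^K_I$, since its base change to $h_W$ is $z_{W,\beta}*S\langle\beta,W\rangle$. Now suspend.

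(e) The functor $r^*$ preserves colimits, so it suffices to treat a generator $z_{V,\beta}$ with $\beta\in I(H)$. Any base change of $r^*z_{V,\beta}$ to a representable $h_W$ is the join of a trivial sphere bundle with $S(\xi)$, where $\xi$ has fibre $[\beta,g(W)^\perp]^H$ at $g$.

Choose $j:\beta\to\alpha$ as in (I3), so that $\alpha\in I^+(K)$. Precomposition with $j$ embeds $\langle\alpha,g(W)^\perp\rangle$ in this fibre. The embedding is natural for equivariant isometric embeddings and for their adjoints, so its orthogonal complement is natural too. Hence $S(\xi)$ is the fibrewise join of $z_{W,\alpha}$ with another map. Apply (O2) and (O1). ∎

## 4. Proof of Theorem A

Let $\mathcal W$ be the class of maps $f$ in $\mathcal P$ with $f^K\in\mathcal W^K_I$ for all $K\in\mathcal F$. By Lemma 3.1 it is strongly saturated and stable under base change. It suffices to show that $\mathcal W$ is the class of $P_I$-equivalences.

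*The maps (1) lie in $\mathcal W$.* Let $H\in\mathcal F$. A map from a representable $h_W\in\mathcal P_H$ to $(\mathcal J_\Gamma(V,-)/K)^H$ is an $H$-fixed coset $uK$, with $u=(\gamma,f):V\to W$. Since $V$ is faithful, $K$ acts freely on $\mathcal J_\Gamma(V,W)$. So there is a continuous homomorphism $\psi:H\to K$ with $hu=u\psi(h)$.

By (I2), $\alpha'=\gamma(\alpha\psi)\gamma^{-1}$ lies in $I(H)$. The base change to $h_W$ of the $H$-fixed points of (1) is $z_{W,\alpha'}*S([\alpha',f(V)^\perp]^H)$. This lies in $\mathcal W^H_I$, and (O1) finishes the argument. So every $P_I$-equivalence lies in $\mathcal W$.

*The converse.* By two out of three, it remains to show that a map $f:F\to F'$ in $\mathcal W$ between $I$-local functors is an equivalence. Compact Lie groups satisfy the descending chain condition on closed subgroups. So in proving that $f^K$ is an equivalence, we may assume that $f^H$ is one for all proper $H<K$.

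For every finite $K$-functor $C$, the square
$$\begin{array}{ccc}
\operatorname{Nat}(C,F)^K&\longrightarrow&\operatorname{Map}_{\mathcal P_K}(C^K,F^K)\\
\downarrow&&\downarrow\\
\operatorname{Nat}(C,F')^K&\longrightarrow&\operatorname{Map}_{\mathcal P_K}(C^K,F'^K)
\end{array}$$
is then cartesian. By cell induction it suffices to check this for $C=\mathcal J_K(V',-)/H$. If $H=K$, the horizontal maps are equivalences. If $H\ne K$, then $C^K=\varnothing$ and the vertical maps are equivalences.

Take $C=S_\alpha(V,-)$ with $\alpha\in I(K)$. By locality, the left column is $F(V)^K\to F'(V)^K$. The square therefore says that $f^K$ is right orthogonal to $z_{V,\alpha}$. So $f^K$ is right orthogonal to all of $\mathcal W^K_I$, and in particular to itself. Hence it is an equivalence. ∎

**Remark 4.1.** Suppose $\mathcal C(K)\subseteq I(K)$ and every member of $I(K)$ contains a member of $\mathcal C(K)$. Then $I$-locality need only be tested on $\mathcal C$. Indeed, $\mathcal W(\mathcal C(K))=\mathcal W^K_I$ by (O2) and (O3), so the last argument applies to $F\to P_IF$.

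For functors with Reality and $\mathcal F\subseteq\{e,C_2\}$, being $n$-polynomial is therefore the usual condition for the single representation $\mathbb C^{n+1}$. Likewise, for $I=(\mathbb R^{p,q})$, the $I$-local and $I^+$-local functors are Yavuz's strongly $(p,q)$-polynomial and $(p,q)$-polynomial functors.

From now on $I\subseteq I_n$. Call $F\in\mathcal P_*$ acyclic if $P_IF\simeq *$, that is, if every $F^K$ is acyclic. For $\alpha\in\mathcal A$ and faithful $V$ put
$$X_{\alpha,V}=\operatorname{ind}J_\alpha(V,-).$$
It is acyclic, being the cofibre of (1).

**Proposition 4.2.** *The ∞-category $\mathcal H_I$ is stable and cocomplete. The objects $P_{I^+}X_{\alpha,V}$ are compact generators.*

*Proof.* The subcategory $\mathcal H_I$ is closed in $\mathcal P_*$ under finite limits and filtered colimits. Other colimits are obtained by applying $P_{I^+}$. By Theorem A and Lemma 3.2(c), the functors $P_{I^+}\Sigma$ and $\Omega$ are inverse to each other on $\mathcal H_I$. Compactness follows from Lemma 2.1.

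Suppose $F\in\mathcal H_I$ and all the spaces $\operatorname{Map}(X_{\alpha,V},F)$ are contractible. These are the fibres over the base point of the maps $F(V)^K\to\tau_\alpha F(V)^K$ for $\alpha\in\mathcal A$. So $\Omega F$ is $I$-local. It is also acyclic, hence trivial. By stability $F$ is trivial. ∎

## 5. Spectra and the functor $\Psi$

### 5.1 Recollections

Choose orthogonal $K$-representations $U_1\subset U_2\subset\cdots$ exhausting a complete universe $\mathcal U_K$. For an orthogonal $K$-spectrum $N$ put
$$\Omega^\infty N=\operatorname{hocolim}_k\Omega^{U_k}N(U_k),\qquad\Phi^KN=\operatorname{colim}_k\Sigma^{-U_k^K}\Sigma^\infty N(U_k)^K.$$
We use the following standard facts [S1, Chapter 3].

* An inclusion of complete universes induces an equivalence on $\Omega^\infty$.
* Smashing with $S^U$ is an autoequivalence of genuine $K$-spectra, with inverse $\Omega^U$. The map $S^U\wedge N\to N(U\oplus-)$ is an equivalence.
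* By the Wirthmüller isomorphism, $\Phi^K$ vanishes on spectra coinduced from proper closed subgroups.
* The functors $\Phi^H$, for $H\le K$ closed, jointly detect equivalences.

To treat all $K$ at once, choose orthogonal $\Gamma$-representations $Q_1\subset Q_2\subset\cdots$ exhausting a complete universe, and put
$$E_k(V)=Q_k\otimes_{\mathbb R}\bigoplus_{j=0}^{k}V^{\otimes_{\mathbb R}j}.$$
If $V$ is faithful, then $K$ embeds in $\Gamma\times O(V)$, so $\bigcup_kE_k(V)$ is a complete $K$-universe.

### 5.2 The ∞-category $\mathrm{Sp}_{\mathcal A}$

Let $\mathbf O(U,E)$ be the Thom space of the orthogonal complement bundle over the real Stiefel manifold $L_{\mathbb R}(U,E)$. As in §2, orthogonal $\Gamma_n$-spectra have a level model structure. It is detected by the spaces $(\alpha^*\Theta)(U)^K$, for $\alpha\in\mathcal A$ and $U$ a faithful orthogonal $K$-representation. Its cells are
$$D^j_+\wedge\Gamma_{n+}\wedge_K\mathbf O(U,-).$$
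We call the objects built from them *cell spectra*.

Call $\Theta$ an *Ω-spectrum* if $(\alpha^*\Theta)(U)^K\to(\Omega^{U'}(\alpha^*\Theta)(U\oplus U'))^K$ is a weak equivalence for all such $\alpha,U$ and all $U'$. Put
$$R\Theta(U)=\operatorname{hocolim}_k\Omega^{E_k(U)}\Theta(U\oplus E_k(U)).$$
By invariance under change of complete universe, $R\Theta$ is an Ω-spectrum and $\Theta\to R\Theta$ is a stable equivalence, meaning one of the maps inverted in $\mathrm{Sp}_{\mathcal A}$.

For an Ω-spectrum, $(\alpha^*\Theta)(U)^K\simeq(\Omega^\infty(S^U\wedge\alpha^*\Theta))^K$. So a stable equivalence between Ω-spectra is a level equivalence. By [L, 5.2.7.4], $R$ exhibits $\mathrm{Sp}_{\mathcal A}$ as the reflective subcategory of Ω-spectra in the level ∞-category. In particular $\mathrm{Sp}_{\mathcal A}$ is cocomplete, and it is stable by §5.1.

Let $\alpha:G\to\Gamma_n$ lie in $\mathcal A$ and let $V$ be a faithful $G$-representation. Put
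$$U=[\alpha,V]\oplus V,\qquad Y_{\alpha,V}=\Gamma_{n+}\wedge_G(\mathbf O(U,-)\wedge S^V).$$
This is a finite cell spectrum. The identity of $U$ gives a map $S^U\to S^{[\alpha,V]}\wedge Y_{\alpha,V}(U)$, and so a class $e\in\pi_0^G(S^{[\alpha,V]}\wedge\alpha^*Y_{\alpha,V})$. Evaluation at $e$ is an equivalence
$$\operatorname{Map}_{\mathrm{Sp}_{\mathcal A}}(Y_{\alpha,V},\Theta)\simeq\big(\Omega^\infty(S^{[\alpha,V]}\wedge\alpha^*\Theta)\big)^G,\tag{2}$$
since for an Ω-spectrum both sides are $(\Omega^V(\alpha^*\Theta)(U))^G$. It follows that the $Y_{\alpha,V}$ are compact generators of $\mathrm{Sp}_{\mathcal A}$.

### 5.3 Spectral functors

A *spectral functor* $\mathbf M$ is a continuous functor from $\mathcal J_\Gamma$ to orthogonal spectra. For an orthogonal $K$-representation $U$, write $\mathbf M_U$ for the based $K$-functor $V\mapsto\mathbf M(V)(U)$. Adapting a construction of [S1, §4.1], define $\Omega^\bullet\mathbf M\in\mathcal P_*$ by
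$$\Omega^\bullet\mathbf M(V)=\operatorname{hocolim}_k\Omega^{E_k(V)}\mathbf M(V)(E_k(V)).$$

Compare both $E_k(V)$ and $U_k$ with $E_k(V)\oplus U_k$. This gives a natural zigzag of $K$-functors between $\Omega^\bullet\mathbf M$ and $\operatorname{hocolim}_k\Omega^{U_k}\mathbf M_{U_k}$. For each $H\le K$, it is an equivalence on $H$-fixed points at faithful $H$-representations. So for a finite based $K$-functor $C$,
$$\operatorname{Map}_{\mathcal P_*}(\operatorname{ind}C,\Omega^\bullet\mathbf M)\simeq(\Omega^\infty N(C,\mathbf M))^K,\tag{3}$$
where $N(C,\mathbf M)$ is the orthogonal $K$-spectrum $U\mapsto\operatorname{Nat}_*(C,\mathbf M_U)$.

Write $\Phi^K\mathbf M$ for the functor $V\mapsto\Phi^K(\mathbf M(V))$ on $\mathcal V_K$. Call $\mathbf M$ *levelwise acyclic* if $(\mathbf M_U)^K$ is acyclic for all $K\in\mathcal F$ and all $U$.

**Lemma 5.1.** *If $\mathbf M$ is levelwise acyclic, then restriction to fixed points*
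$$(\Omega^\bullet\mathbf M)^K\longrightarrow\Omega^\infty\Phi^K\mathbf M=\operatorname{colim}_k\Omega^{U_k^K}(\mathbf M_{U_k})^K$$
*lies in $\mathcal W^K_{I^+}$. Consequently:*

(a) *$\Omega^\bullet\mathbf M$ is acyclic.*

(b) *If $q:\mathbf M'\to\mathbf M$ has $(q_U)^K\in\mathcal W^K_{I^+}$ for all $K$ and $U$, then $\Omega^\bullet q$ is a $P_{I^+}$-equivalence.*

(c) *If $X\in\mathcal P_*$ is cofibrant and acyclic, then $X\to\Omega^\bullet\Sigma^\infty X$ is a $P_{I^+}$-equivalence.*

*Proof.* The sphere $S^U$ is obtained from $S^{U^K}$ by attaching finitely many cells $D^j\times K/H$ with $H$ proper. So $(\Omega^U\mathbf M_U)^K\to\Omega^{U^K}(\mathbf M_U)^K$ is a finite composite of base changes of maps
$$\operatorname{Map}(D^j,r^*(\mathbf M_U)^H)\to\operatorname{Map}(S^{j-1},r^*(\mathbf M_U)^H).$$
By Lemma 3.2(e), the map $r^*(\mathbf M_U)^H\to *$ lies in $\mathcal W^K_{I^+}$. By left exactness, so do the displayed maps. Passing to the colimit over the $U_k$ proves the first claim.

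The consequences now follow from Theorem A and Lemma 3.1. In (b), $\mathbf M'$ is automatically levelwise acyclic. In (c), each map $X^K\to\Omega^d\Sigma^dX^K$ lies in $\mathcal W^K_{I^+}$, by iterating Lemma 3.2(c). ∎

### 5.4 The functor $\Psi$

For a cell spectrum $\Theta$ define
$$\mathbf D\Theta(W)=S^{[\mathbb K^n,W]}\wedge_{\Pi_n}\Theta,\qquad\Psi\Theta=\Omega^\bullet\mathbf D\Theta.$$
A morphism $(\gamma,f)$ acts by $[y,\theta]\mapsto[fy\gamma^{-1},\gamma\theta]$.

Let $U$ be an orthogonal $K$-representation. Then $\Theta(U)$ is a cofibrant based $(\Pi_n\rtimes K)$-space, because its cells are Thom spaces over compact equivariant manifolds. The group $\Pi_n$ acts freely away from the base point, because the cells of $\Theta$ are indexed by faithful representations.

Sections of $\Pi_n\rtimes K\to K$ are the same as $n$-dimensional representations $\beta$. The standard description of the fixed points of a free quotient [LM] gives
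$$\big(B\wedge_{\Pi_n}\Theta(U)\big)^K\cong\bigvee_{[\beta]}B^\beta\wedge_{\operatorname{Aut}(\beta)}\Theta(U)^\beta.\tag{4}$$
Here $B$ is any based $(\Pi_n\rtimes K)$-CW complex, $[\beta]$ runs over isomorphism classes, and the superscript $\beta$ denotes fixed points for the action through $\beta$. The orbits on the right are homotopy orbits.

Moreover, $\Theta(U)^\beta=*$ unless $\beta\in\mathcal A$. Indeed, as in §4, a fixed point in a cell indexed by $\alpha$ exhibits $\beta$ as a conjugate of some $\alpha\psi$, and (I2) applies.

Take $B=S^{[\mathbb K^n,W]}$, so that $B^\beta=S^{\langle\beta,W\rangle}$. By Lemma 3.2(d), $\mathbf D\Theta$ is levelwise acyclic. By Lemma 5.1(a), **$\Psi\Theta$ is acyclic**.

## 6. The derivatives of $\Psi\Theta$

For representations $\alpha,\beta,V$ of $K$ there is a pairing, natural in $W$,
$$L(\alpha,\beta)_+\wedge S^{[\beta,V]}\wedge J_\alpha(V,W)\to S^{[\beta,W]},\qquad(i,y,(f,x))\mapsto fy+xi^*.\tag{5}$$
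Below, "map" denotes the mapping spectrum between functors from $\mathcal V_K$ to spectra.

**Lemma 6.1.** *For faithful $V$, the fixed points of (5) induce an equivalence*
$$m_{\alpha,V}:\Sigma^\infty L(\alpha,\beta)^K_+\wedge S^{\langle\beta,V\rangle}\longrightarrow\operatorname{map}\big(\Sigma^\infty J_\alpha(V,-)^K,\Sigma^\infty S^{\langle\beta,-\rangle}\big).$$

*Proof.* For $\alpha=0$ this is the Yoneda lemma. Assume it for $\alpha$ and all $V$, and let $\rho$ be irreducible. We prove it for $\alpha\oplus\rho$.

Let $\nu$ be the bundle over $L(\alpha,\beta)^K$ with fibre $\langle\rho,i(\alpha)^\perp\rangle$. Let $\xi$ and $\zeta$ be the bundles over $h_V$ with fibres $\langle\rho,f(V)^\perp\rangle$ and $\langle\alpha,f(V)^\perp\rangle$. Give $\nu$ and $\xi$ the operator norm. By Schur's lemma, $S(\nu)=L(\alpha\oplus\rho,\beta)^K$ and $S(\xi)=h_{V\oplus\rho}$. Also $\|ba^*\|=\|a\|\|b\|$ for $a\in\nu$ and $b\in\xi$. Consider the inclusions
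$$A_0=S(\nu)_+\wedge S^{\langle\beta,V\rangle}\subseteq A_1=D(\nu)_+\wedge S^{\langle\beta,V\rangle},\qquad B_0=S(\xi)^\zeta\subseteq B_1=D(\xi)^\zeta,$$
where the superscript $\zeta$ denotes a Thom space. Define $A_1\wedge B_1\to S^{\langle\beta,-\rangle}$ by
$$\big((i,a,y),(f,b,x)\big)\longmapsto fy+xi^*+\frac{ba^*}{1-\|a\|\|b\|}.$$
The three summands are orthogonal. So this map is continuous and sends $A_0\wedge B_0$ to the base point. Put $T=\Sigma^\infty S^{\langle\beta,-\rangle}$. Omitting $\Sigma^\infty$, we obtain a map of cofibre sequences of spectra
$$\begin{array}{ccccc}
A_0&\to&A_1&\to&A_1/A_0\\
\downarrow&&\downarrow&&\downarrow\\
\operatorname{map}(B_1/B_0,T)&\to&\operatorname{map}(B_1,T)&\to&\operatorname{map}(B_0,T).
\end{array}$$

Since $B_1/B_0=J_{\alpha\oplus\rho}(V,-)^K$, the left map is $m_{\alpha\oplus\rho,V}$. Restricting to zero sections identifies the middle map with $m_{\alpha,V}$. For the right map, we have
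$$B_0=S^{\langle\alpha,\rho\rangle}\wedge J_\alpha(V\oplus\rho,-)^K,\qquad(A_1/A_0)\wedge S^{\langle\alpha,\rho\rangle}=L(\alpha,\beta)^K_+\wedge S^{\langle\beta,V\oplus\rho\rangle}.$$
The second identification uses the trivialization $\nu\oplus\langle\alpha,\rho\rangle\cong\langle\beta,\rho\rangle$ given by $(a,x_0)\mapsto a^*+x_0i^*$. So the right map is a desuspension of $m_{\alpha,V\oplus\rho}$.

The middle and right maps are equivalences by induction. Hence so is the left one. ∎

**Proposition 6.2.** *Let $K\in\mathcal F$, let $V$ be faithful, let $\alpha$ be any representation, and let $\Theta$ be a cell spectrum. Then (5) induces an equivalence of genuine $K$-spectra*
$$\mu:\big(L(\alpha,\mathbb K^n)_+\wedge S^{[\mathbb K^n,V]}\big)\wedge_{\Pi_n}\Theta\longrightarrow N(J_\alpha(V,-),\mathbf D\Theta).$$

*Proof.* The construction commutes with restriction to closed subgroups. So it suffices to show that $\Phi^K\mu$ is an equivalence for every $K\in\mathcal F$.

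For a finite based $K$-functor $C$, restriction to fixed points gives a map
$$\Phi^KN(C,\mathbf M)\longrightarrow\operatorname{map}(\Sigma^\infty C^K,\Phi^K\mathbf M).\tag{6}$$
We claim that it is an equivalence. Both sides take cofibre sequences in $C$ to fibre sequences, so we may take $C=(\mathcal J_K(V',-)/H)_+$. If $H=K$, both sides are $\Phi^K\mathbf M(V')$. If $H$ is proper, then $C^K=*$ and $N(C,\mathbf M)$ is coinduced from $H$, so both sides vanish.

By Lemma 2.1, $J_\alpha(V,-)^K$ is a finite complex. Therefore $\operatorname{map}(\Sigma^\infty J_\alpha(V,-)^K,-)$ preserves all colimits. Apply (4) to the source and the target. The composite of $\Phi^K\mu$ with (6) becomes
$$\operatorname{colim}_k\ \Sigma^{-U_k^K}\bigvee_{[\beta]}\big(m_{\alpha,V}\wedge\Theta(U_k)^\beta\big)_{h\operatorname{Aut}(\beta)},$$
where in each summand $m_{\alpha,V}$ is the map of Lemma 6.1 for that $\beta$. This is an equivalence. ∎

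If $\dim\alpha>n$, the source of $\mu$ is trivial. So $N(L(V,-)_+,\mathbf D\Theta)\to N(S_\alpha(V,-)_+,\mathbf D\Theta)$ is an equivalence of $K$-spectra. By (3), **$\Psi\Theta$ is $n$-polynomial**, and in particular $I^+$-local. Together with §5.4, this shows that $\Psi\Theta\in\mathcal H_I$.

If $\alpha\in\mathcal A$, the source of $\mu$ is $S^{[\alpha,V]}\wedge\alpha^*\Theta$. So (3) gives a natural equivalence
$$\big(\Omega^\infty(S^{[\alpha,V]}\wedge\alpha^*\Theta)\big)^K\simeq\operatorname{Map}_{\mathcal P_*}(X_{\alpha,V},\Psi\Theta).\tag{7}$$
By (7) and Proposition 4.2, $\Psi$ inverts stable equivalences between cell spectra. It therefore defines a functor $\Psi:\mathrm{Sp}_{\mathcal A}\to\mathcal H_I$. The two formulas in Theorem B hold by §5.3 and (7).

## 7. Proof of Theorem B

Fix $\alpha:G\to\Gamma_n$ in $\mathcal A$ and a faithful $G$-representation $V$. Put $X=X_{\alpha,V}$, $Y=Y_{\alpha,V}$ and $U=[\alpha,V]\oplus V$. Combining (2) and (7) gives a natural equivalence
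$$\operatorname{Map}(Y,\Theta)\simeq\operatorname{Map}(X,\Psi\Theta).\tag{8}$$
By the Yoneda lemma it is $g\mapsto\Psi(g)\circ\eta$, where $\eta:X\to\Psi Y$ corresponds to $\mu(e)$.

**Lemma 7.1.** *The map $\eta$ is a $P_{I^+}$-equivalence.*

*Proof.* Here ind denotes induction from $G$. Define a spectral functor $\mathbf Z$ by
$$\mathbf Z(-)(E)=S^E\wedge\operatorname{ind}\big(L_{\mathbb R}(U,E)_+\wedge J_\alpha(V,-)\big).$$
There are untwisting homeomorphisms
$$S^E\wedge L_{\mathbb R}(U,E)_+\cong\mathbf O(U,E)\wedge S^U,\qquad S^{[\alpha,V]}\wedge J_\alpha(V,W)\cong L(V,W)_+\wedge S^{[\alpha,W]}.$$
These give the first of the following identifications, and the second follows from the definitions:
$$\begin{aligned}
\mathbf Z(-)(E)&\cong\operatorname{ind}\big(L(V,-)_+\wedge S^{[\alpha,-]}\wedge\mathbf O(U,E)\wedge S^V\big),\\
\mathbf DY(-)(E)&\cong\operatorname{ind}\big(S^{[\alpha,-]}\wedge\mathbf O(U,E)\wedge S^V\big).
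\end{aligned}$$
Projecting away $L_{\mathbb R}(U,E)$, respectively $L(V,-)$, gives maps
$$\Sigma^\infty X\xleftarrow{\ p\ }\mathbf Z\xrightarrow{\ q\ }\mathbf DY.$$

The point $\mathrm{id}_U\in L_{\mathbb R}(U,U)$ gives a $G$-map $S^U\wedge J_\alpha(V,-)\to\mathbf Z_U$. By (3) this defines $\tilde\eta:X\to\Omega^\bullet\mathbf Z$. Its composite with $\Omega^\bullet p$ is the canonical map $X\to\Omega^\bullet\Sigma^\infty X$. Its composite with $\Omega^\bullet q$ is represented by $(y,v,f,x)\mapsto[fy+x,\mathrm{id}_U,v]$, so it is $\eta$.

By Lemma 5.1(c), it suffices to show that $\Omega^\bullet p$ and $\Omega^\bullet q$ are $P_{I^+}$-equivalences.

*The map $p$.* Let $W$ be a representation of $K\in\mathcal F$. The equivariant homotopy groups of $\mathbf Z(W)$ are those of the suspension spectrum of
$$\operatorname{ind}\big(L_{\mathbb R}(U,\mathcal U_K)_+\wedge J_\alpha(V,-)\big)(W).$$
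Under this identification, $p$ is induced by the map of Thom spaces over
$$\big(L_{\mathbb R}(U,\mathcal U_K)\times\mathcal J_\Gamma(V,W)\big)/G\longrightarrow\mathcal J_\Gamma(V,W)/G.$$
Since $G$ acts freely on $\mathcal J_\Gamma(V,W)$, the isotropy groups of this space in $K\times G$ are graphs of homomorphisms from subgroups of $K$ to $G$. For each such graph, $L_{\mathbb R}(U,\mathcal U_K)$ has contractible fixed points, because $\mathcal U_K$ is complete. So the displayed map is a $K$-equivalence, and $\Omega^\bullet p$ is a level equivalence.

*The map $q$.* Let $E$ be an orthogonal $K$-representation. Since $U$ is faithful, $G$ acts freely on $\Gamma\times L_{\mathbb R}(U,E)$. The quotient $B$ is a compact $K$-manifold. It carries $K$-bundles $\underline V$ and $\underline\alpha$ of $\mathbb K$-inner product spaces, associated with $V$ and $\alpha$.

The space $\mathbf DY(W)(E)$ is the Thom space over $B$ of the sum of $[\underline\alpha,W]$ and a bundle independent of $W$. The space $\mathbf Z(W)(E)$ is the Thom space of the pullback of this sum to the Stiefel bundle $L(\underline V,W)\to B$.

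Choose a finite CW structure on $B^K$. Over each cell, $\underline V$ and $\underline\alpha$ are equivariantly trivial, with fibres $K$-representations $V'$ and $\alpha'$. By (I2), $\alpha'\in I(K)$. So $(q_E)^K$ is built by finitely many pushouts from suspensions of maps
$$L(V',-)^K_+\wedge S^{\langle\alpha',-\rangle}\longrightarrow S^{\langle\alpha',-\rangle}.$$
Such a map is the pushout product of $*\to S^{\langle\alpha',-\rangle}$ and $L(V',-)^K\to *$. It lies in $\mathcal W^K_{I^+}$ by Lemma 3.2(a), (b) and (d). Hence $(q_E)^K\in\mathcal W^K_{I^+}$, and Lemma 5.1(b) applies. ∎

We can now finish the proof. The $Y_{\alpha,V}$ and the $P_{I^+}X_{\alpha,V}$ are compact generators of the stable ∞-categories $\mathrm{Sp}_{\mathcal A}$ and $\mathcal H_I$. So (8) shows that $\Psi$ preserves finite limits and filtered colimits. By stability it preserves all colimits.

By Lemma 7.1, $\eta$ identifies $\Psi Y_{\alpha,V}$ with $P_{I^+}X_{\alpha,V}$. So (8) says that
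$$\operatorname{Map}(Y_{\alpha,V},\Theta)\to\operatorname{Map}(\Psi Y_{\alpha,V},\Psi\Theta)$$
is an equivalence for every $\Theta$. The objects that can replace $Y_{\alpha,V}$ in this statement are closed under colimits and desuspension. Hence $\Psi$ is fully faithful. Its essential image is closed under colimits and desuspension and contains the generators of $\mathcal H_I$. So $\Psi$ is an equivalence. ∎

## 8. What is gained for functors with Reality

Let $C_2$ act on $\mathbb C$ by conjugation, and let $\mathcal F=\{e,C_2\}$. Then $\mathcal V_e$ and $\mathcal V_{C_2}$ are the indexing categories of unitary and orthogonal calculus. By Theorem A, a map is a genuine $T_n$-equivalence exactly when its underlying map is a unitary $T_n$-equivalence and its map on fixed points is an orthogonal $T_n$-equivalence.

**Corollary 8.1.** *Let $F\simeq\Psi\Theta$ be an $n$-homogeneous functor with Reality. The $n$-th Weiss approximation of the orthogonal functor $V\mapsto F(\mathbb C\otimes V)^{C_2}$ is*
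$$V\longmapsto\Omega^\infty\big((S^{\mathbb R^n\otimes V}\wedge\Phi^{C_2}\Theta)_{hO(n)}\big).$$

*Proof.* Up to isomorphism, $C_2$ has one $n$-dimensional semilinear representation, and its automorphism group is $O(n)$. By (4), the displayed functor is $\Omega^\infty\Phi^{C_2}\mathbf D\Theta$. It is $n$-polynomial by [W, Example 5.7], and it receives a $T_n$-equivalence from $F^{C_2}$ by Lemma 5.1. ∎

The classification is strictly finer than Taggart's. For example, $\Theta=\Sigma^\infty U(n)_+\wedge\widetilde EC_2$ corresponds to a homogeneous functor with contractible underlying spaces, which is trivial in [T1] and [T2]. Its fixed-point functor is $V\mapsto\Omega^\infty\Sigma^\infty S^{\mathbb R^n\otimes V}$.
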